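\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\1}{\mathbf 1}
\newcommand{\h}{\mathfrak h}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\VE}{V_{\sqrt2E_8}^+}
\newcommand{\VD}{V_{\sqrt2D_{12}^+}^+}
\newcommand{\VK}{V_{K_{12}}^\tau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large Pointed subalgebras of the moonshine vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
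\maketitle

\begin{abstract}
A strongly regular vertex operator algebra is called pointed if all its irreducible modules are simple currents.
We classify the pointed subalgebras of the moonshine vertex operator algebra with central charge $0<c<24$ under the action of the Monster.
There are exactly fourteen classes, two such subalgebras are conjugate whenever they are isomorphic, and we determine their stabilizers.
It follows that there are exactly thirteen classes of full subalgebras which are tensor products of at least two non-trivial pointed ones.
Shimakura's $(\VE)^{\otimes3}$ is the only one with three factors.
We also show that isomorphism no longer implies conjugacy if one allows $c=24$ or drops the assumption of being pointed.
\end{abstract}

\section*{Introduction}

The Monster $\M$ is the automorphism group of the moonshine vertex operator algebra (VOA) $V^\natural$ (\cite{FLM}), and several of its large subgroups arise as stabilizers of subVOAs.
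This point of view works best for a subVOA which is {\it pointed}, that is, strongly regular with only simple currents as irreducible modules.
The modules then form a finite quadratic space, which controls the extensions and the lifting of automorphisms.

Shimakura \cite{Sh11} treated the pointed VOA $(\VE)^{\otimes3}$ in this way.
He proved that $\M$ is transitive on the full subVOAs of $V^\natural$ isomorphic to it, with stabilizer $2^{15}.(2^{20}{:}(\SL_5(2)\times\Sym_3))$.
Stabilizers of some other particular pointed subVOAs, among them $\VE\otimes V_{\Lambda_{16}}^+$ and $(\VK)^{\otimes2}$, were computed in \cite{Sh07,CLS}.
On the side of finite groups, Meierfrankenfeld and Shpectorov \cite{MS} proved conjugacy theorems for certain elementary abelian $2$-subgroups of $\M$.
The other theme of \cite{Sh11} is the recognition of $V^\natural$ among holomorphic VOAs.
A solution of that problem in general has recently appeared in \cite{Un}; it is not used here.

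\medskip

In this article, we prove a conjugacy theorem in which neither the isomorphism type of the subVOA nor its commutant is prescribed.
The main result (Theorem \ref{Tmain}) is the following.

\begin{quote}
{\it The pointed subVOAs of $V^\natural$ which are neither $\C\1$ nor full form exactly fourteen classes under $\M$.
Two of them are conjugate if and only if they are isomorphic.
The classes and their stabilizers are those of Table \ref{Tab}.}
\end{quote}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
$c$& $U$& Stabilizer of $U$ in $\M$\\ \hline
$8$& $\VE$& $2^{10+16}.\Omega_{10}^+(2)$\\ \hline
$12$& $\VD$& $2^{2+11+22}.(M_{12}\times\Sym_3)$\\
& $\VK$& $3^8.\Omega_8^-(3)$\\ \hline
$16$& $V_{\Lambda_{16}}^+$& $2^{10+16}.\Omega_{10}^+(2)$\\
& $V_{J_1}^+$& $2^{10+16}.2^{10}.\SL_5(2)$\\
& $V_{J_2}^+$& $2^{10+16}.[2^{15}].(\SL_3(2)\times\Sym_3\times\Sym_3)$\\
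& $V_{J_3}^+$& $2^{10+16}.[2^{16}].(\SL_3(2)\times\Sym_3)$\\
& $V_{\sqrt2(E_8\oplus E_8)}^+$& $2^{10+16}.[2^{14}].\SL_4(2)$\\
& $V_{\sqrt2D_{16}^+}^+$& $2^{10+16}.[2^{13}].(\SL_4(2)\times\Sym_3)$\\
& $\VE\otimes\VE$& $2^{10+16}.2^{10}.\SL_5(2)$\\
& $V_{J_1'}^+$& $2^{10+16}.2^{8}.\Sp_6(2)$\\
& $V_{J_2'}^+$& $2^{10+16}.[2^{14}].\Sym_6$\\
& $V_{J_3'}^+$& $2^{10+16}.[2^{17}].(\Sym_3\times\Sym_3)$\\
& $V_{J_4'}^+$& $2^{10+16}.[2^{17}].\SL_3(2)$
\end{tabular}
\caption{The pointed subVOAs of $V^\natural$ with $0<c<24$. The lattices $J_d$ and $J_d'$ have index $2^d$ in $\Lambda_{16}$ and are defined in Section \ref{S16}.}\label{Tab}
\end{table}

As a consequence, the full subVOAs which are tensor products of two or more non-trivial pointed VOAs form exactly thirteen classes (Corollary \ref{Cfull}).
The transitivity theorem of \cite{Sh11} is one of these cases, and its hypotheses turn out to be automatic: any three mutually commuting non-trivial pointed subVOAs are copies of $\VE$ and generate a full subVOA (Corollary \ref{Cthree}).

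One may ask whether any two isomorphic pointed subVOAs of $V^\natural$ are conjugate.
We show that this is false for central charge $24$, and that without the assumption of being pointed it is already false for central charge $1$ (Proposition \ref{Psharp}).
We do not classify the full pointed subVOAs which are not tensor products.

\medskip

The proof has three steps.
First, the commutant of a pointed subVOA is again pointed, and one of the two has central charge at most $12$.
We show by induction, using bounds for the Hermite constants, that only three VOAs can occur in this range (Theorem \ref{T12}).
Here we use the idea of H\"ohn \cite{Ho} of gluing a pointed VOA to a lattice VOA.
Next, we pass from $V^\natural$ to the Leech lattice VOA by an orbifold construction adapted to the subVOA, as Lam and Yamauchi \cite{LY} did for Virasoro frames.
This turns conjugacy in $\M$ into conjugacy in the Conway group.
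Finally, the pointed subVOAs of central charge $16$ correspond to certain subspaces of a half-spin module for $\Omega_{10}^+(2)$, which we enumerate.

\paragraph{Notations}
\begin{center}
\begin{small}
\begin{tabular}{ll}
$[2^n]$& A group of order $2^n$. Other group notation follows \cite{ATLAS}.\\
$H^*$& The character group of a finite abelian group $H$.\\
$K_{12}$, $\tau$& The Coxeter--Todd lattice and its multiplication by $\xi=e^{2\pi i/3}$.\\
$L^*$, $\det L$& The dual lattice and the Gram determinant of a lattice $L$.\\
$\Lambda$, $\Lambda_{16}$& The Leech lattice and the Barnes--Wall lattice of rank $16$.\\
$R(V)$& The isomorphism classes $[M]$ of irreducible $V$-modules $M$.\\
$\Stab(U)$& The stabilizer in $\M$ of a subVOA $U$ of $V^\natural$.\\
$U^c$& The commutant in $V^\natural$ of a subVOA $U$.\\
$V[H]$& The extension of $V$ by an isotropic subgroup $H$ of $R(V)$.
\end{tabular}
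\end{small}
\end{center}

\section{Preliminary}
This section collects the known results that we use, together with three lemmas derived from them.

\subsection{Lattices and the Conway group}
All lattices are positive definite.
The norm of $x$ is $(x,x)$, and a root is a vector of norm $2$.
A lattice $L$ of rank $r$ has minimum norm at most $\gamma_r(\det L)^{1/r}$, where $\gamma_r$ is the Hermite constant.

\begin{lem}\label{Llat}
\begin{enumerate}[{\rm (1)}]
\item {\rm(\cite{Bl,CS})} $\gamma_r\le\frac2\pi\Gamma(2+\frac r2)^{2/r}<2.64$ for $r\le12$.
For $r\le4$ we have $\gamma_r\le\sqrt2$, and the value $\sqrt2$ is attained only by lattices similar to $D_4$.
\item {\rm(Kneser, see \cite{CS})} The non-zero unimodular lattices of rank at most $12$ without vectors of norm $1$ are $E_8$ and $D_{12}^+$.
\item {\rm(\cite{Fe})} The only non-zero unimodular Hermitian lattice over $\Z[\xi]$ of rank at most $6$ without vectors of Hermitian norm $1$ is $K_{12}$.
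\item {\rm(\cite[Corollary 1.10.2]{Ni})} A non-degenerate finite quadratic space of signature $r$ modulo $8$, generated by fewer than $r$ elements, is the discriminant form of an even lattice of rank $r$.
\end{enumerate}
\end{lem}

\begin{lem}\label{LCo} {\rm(\cite{ATLAS,CS,Gr})} Let $Co_0=O(\Lambda)$.
\begin{enumerate}[{\rm (1)}]
\item $Co_0$ has four classes of involutions, with $(-1)$-eigenlattices $\sqrt2E_8$, $\sqrt2D_{12}^+$, $\Lambda_{16}$ and $\Lambda$.
The second class contains the sign change on a dodecad, whose centralizer is $2^{12}{:}M_{12}$.
\item Let $L\cong\Lambda_{16}$ be such an eigenlattice, so that $L^\perp\cong\sqrt2E_8$.
The stabilizer of $L$ induces $O(L)=2^{1+8}.\Omega_8^+(2)$ on $L$, and the pointwise stabilizer of $L^\perp$ is the extraspecial group $2^{1+8}$.
Norms in $L^*$ are integers, and $(x,x)/2$ makes $L/2L^*$ an $8$-dimensional quadratic space of plus type over $\F_2$.
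The group $O(L)$ acts as $\Omega_8^+(2)$, irreducibly, on $L/2L^*$ and on $2^{1+8}/\{\pm1\}$.
\item The fixed-point free elements of order $3$ in $Co_0$ form one class, with centralizer $6.Suz$.
The character of $6.Suz$ on the complex Leech lattice has absolute values $6$, $3$, $0$ above the three classes of elements of order $3$ in $Suz$.
\end{enumerate}
\end{lem}

\subsection{Pointed VOAs}
A VOA is {\it strongly regular} if it is simple, rational, $C_2$-cofinite, self-dual and of CFT type.
It is {\it positive} if every irreducible module other than the VOA itself has positive lowest weight.
A subVOA has its own Virasoro element, and its grading agrees with that of the ambient VOA.
It is {\it full} if the two Virasoro elements coincide, and {\it trivial} if it is $\C\1$.

\begin{pro}\label{Pext} {\rm(\cite{EMS,Mo,CKM,Sh07})} Let $V$ be a positive pointed VOA of central charge $c$.
\begin{enumerate}[{\rm (1)}]
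\item $R(V)$ is a finite abelian group under fusion, and the lowest weight modulo $\Z$ is a non-degenerate quadratic form on it.
The number $c$ is an integer, congruent to the signature modulo $8$.
\item The simple VOAs of CFT type containing $V$ as a full subVOA are the sums $V[H]=\bigoplus_{[M]\in H}M$, where $H$ is an isotropic subgroup.
The VOA $V[H]$ is positive and pointed, and $R(V[H])=H^\perp/H$, a coset corresponding to the sum of its members.
The automorphisms of $V[H]$ which fix $V$ pointwise form the group $H^*$, and this group acts trivially on $R(V[H])$.
\item An isomorphism $V\to V'$ extends to $V[H]\to V'[H']$ if and only if it maps $H$ onto $H'$.
\end{enumerate}
\end{pro}

\begin{lem}\label{Lone} Let $Y$ be a positive strongly regular VOA of central charge $c$.
\begin{enumerate}[{\rm (1)}]
\item {\rm(\cite{DM2,BM})} The Lie algebra $Y_1$ is reductive.
Hence it is abelian if some automorphism of finite order fixes no non-zero vector in it.
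\item {\rm(\cite{Ma,DM2})} The double commutant of a Cartan subalgebra $\h$ of $Y_1$ is a lattice VOA of rank $\dim\h$.
It is all of $Y$ if $\dim\h=c$.
\item {\rm(\cite{DM1})} Let $Y$ be holomorphic.
If $c=16$, then $Y$ is a lattice VOA.
If $c=24$ and $Y_1$ is abelian and non-zero, then $Y\cong V_\Lambda$.
\end{enumerate}
\end{lem}

\begin{lem}\label{Lcom} Let $Y$ be a positive pointed VOA, and let $T$ be a pointed subVOA whose Virasoro element is killed by $L(1)$.
Then the commutant $X$ of $T$ is pointed, and $T\otimes X$ is the fixed-point subVOA of a finite abelian group of automorphisms of $Y$.
\end{lem}
\begin{proof}
The isotypic decomposition $Y=\bigoplus_{a\in A}M_a\otimes X_a$ over $T$ is a grading by a subgroup $A$ of $R(T)$, and $Y^{A^*}=T\otimes X$.
By \cite{CM}, $T\otimes X$ is strongly regular and the summands are simple currents.
Hence $X$ is strongly regular and each $X_a$ is a simple current.

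Let $N$ be an irreducible $X$-module.
Its monodromy with the modules $X_a$ is a character of $A$.
The module category of $T$ is modular (\cite{Hu}), so there is $b\in R(T)$ such that $M_b\otimes N$ has trivial monodromy with $Y$.
The induced module $\bigoplus_{a\in A}M_{a+b}\otimes(X_a\boxtimes N)$ is then an untwisted $Y$-module (\cite{CKM}).
It is irreducible, because its summands are inequivalent and are permuted transitively by fusion with $A$.
So it is a simple current.
Induction is a tensor functor and preserves Frobenius--Perron dimensions.
Thus $N$ has dimension $1$, that is, it is a simple current.
\end{proof}

\begin{lem}\label{Lpos} Let $Y$ be $V^\natural$ or the VOA of an even unimodular lattice.
Then every full pointed subVOA of $Y$ is positive, and so are its tensor factors.
\end{lem}
\begin{proof}
By Lemma \ref{Lcom} the subVOA is $Y^D$ for a finite abelian group $D$.
Each of its irreducible modules lies in a $g$-twisted $Y$-module with $g\in D$ (\cite{DRX}).
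It therefore suffices to know that these have positive weights for $g\ne1$.
For a lattice VOA this follows from their construction (\cite{BK}).
For $V^\natural$, the character of the $g$-twisted module is a multiple of the $S$-transform of the McKay--Thompson series of $g$ (\cite{DLM}).
By \cite{CN,Bo}, this transform has at worst a pole of order less than $1$ at infinity.
\end{proof}

\subsection{Orbifolds of lattice VOAs}
Let $L$ be an even lattice without roots.
Then $\Aut(V_L)$ is an extension of $O(L)$ by the torus $\Hom(L,\C^\times)$ (\cite{DN}).
The lifts of a fixed-point free isometry $g$ of prime order are conjugate under this torus, and we write $V_L^g$ for the fixed-point subVOA of any of them.
By \cite{La},
\begin{equation}\label{Epointed}
V_L^g\text{ is pointed}\iff(1-g)L^*\subset L.
\end{equation}
For $g=-1$ we write $V_L^+$.
Its irreducible modules are either of {\it untwisted type}, coming from the $V_L$-modules $V_{\lambda+L}$, or of {\it twisted type}.
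The latter have lowest weight $r/16$ or $r/16+1/2$, where $r$ is the rank of $L$ (\cite{AD}).
If $2L^*\subset L$, then the untwisted ones are the modules $V_{\lambda+L}^\pm$, and they form the orthogonal complement of $[V_L^-]$ in $R(V_L^+)$ (\cite{ADL}).

\begin{lem}\label{Lthree}
\begin{enumerate}[{\rm (1)}]
\item {\rm(\cite{Sh04,CLS,BLS})} Let $V$ be $\VE$, $\VD$ or $\VK$.
Then $V$ is a pointed subVOA of $V^\natural$, the order of $R(V)$ is $2^{10}$, $2^{14}$ or $3^8$ respectively, and $\Aut(V)$ acts faithfully on $R(V)$.
\item {\rm(\cite{Sh04,Sh11})} For $V=\VE$, the group $R(V)$ is elementary abelian and $\Aut(V)=O(R(V))$.
Its non-zero elements have lowest weight $1/2$ or $1$, and in the second case the lowest weight space has dimension $8$.
\item {\rm(\cite{Sh04,Sh07})} For $W=V_{\Lambda_{16}}^+$ we have $\Aut(W)=2^{16}.\Omega_{10}^+(2)$.
The group $R(W)$ is the natural module for $\Omega_{10}^+(2)$, and $2^{16}$ acts trivially on it.
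\item {\rm(\cite{CLS})} $\Aut(\VK)$ has index $2$ in $O(R(\VK))=O_8^-(3)$.
The VOA $V^\natural$ has a full subVOA $(\VK)^{\otimes2}$ with stabilizer $3^8.\Omega_8^-(3).2$.
\end{enumerate}
\end{lem}

By (1) and Proposition \ref{Pext} (2), the three VOAs in (1) have no proper full subVOA which is positive and pointed.

\begin{lem}\label{Lframe} Let $N$ be a unimodular lattice of rank $n\in\{12,24\}$ without vectors of norm $1$, and let $K=\sqrt2N$.
Consider the irreducible $V_K^+$-modules with lowest weight $1$ and lowest weight space of dimension $n$.
If $N\not\cong D_n^+$, then $V_K^-$ is the only one.
If $N=D_n^+$, there are exactly two others, namely $V_{\lambda+K}^\pm$ with $\lambda=(\sqrt2,0,\dots,0)$.
\end{lem}
\begin{proof}
Modules of twisted type do not have lowest weight $1$.
For $\lambda\notin K$, a module $V_{\lambda+K}^\pm$ as in the statement comes from a class of $N/2N$ containing $n$ pairs $\pm x_i$ of vectors of norm $4$.
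For $i\neq j$ the vectors $(x_i\pm x_j)/2$ lie in $N$ and so have norm at least $2$.
Hence the $x_i$ are orthogonal, and these vectors form a root system $D_n$.
Thus $N=D_n^+$, and the $\pm x_i$ are the permutations of $(\pm2,0,\dots,0)$.
\end{proof}

Finally, let $z\in\M$ be the involution with fixed-point subVOA $V_\Lambda^+$.
Its centralizer is $C=Q.Co_1$ with $Q=2^{1+24}$, and $C$ acts on $V_\Lambda^+$ through lifts of isometries (\cite{FLM}).
We have $Q/\langle z\rangle=\Lambda/2\Lambda$.
An element $\hat x\in Q$ above $x\in\Lambda$ acts on the part of $V_\Lambda^+$ of degree $\pm y$ by $(-1)^{(x,y)}$, and
\begin{equation}\label{EQ}
\hat x^2=z^{(x,x)/2},\qquad[\hat x,\hat y]=z^{(x,y)}.
\end{equation}

\section{Lattices and spinors}
In this section, we solve the two classification problems to which the study of pointed subVOAs will be reduced.

\subsection{Isometries acting trivially on the discriminant group}

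\begin{pro}\label{Plat} Let $L\ne0$ be an even lattice of rank $r\le12$ without roots.
Let $g$ be a fixed-point free isometry of prime order $p$ with $(1-g)L^*\subset L$.
Then $(L,g)$ is isomorphic to $(\sqrt2E_8,-1)$, $(\sqrt2D_{12}^+,-1)$ or $(K_{12},\tau)$.
\end{pro}
\begin{proof}
We have $\det L=|L^*/L|\le\det(1-g)=p^{r/(p-1)}$, so $\gamma_r\ge4p^{-1/(p-1)}$.
This exceeds $2.67$ if $p\ge5$.
Hence $p\le3$ by Lemma \ref{Llat} (1).

Let $p=2$.
Then $\sqrt2L^*$ is integral, and its dual $L/\sqrt2$ has integral norms.
Take a maximal integral lattice $N$ containing $\sqrt2L^*$.
For $x\in N^*\subset L/\sqrt2$, the lattice $N+\Z x$ is integral, so $N$ is unimodular.
Since $\sqrt2N\subset L$, Lemma \ref{Llat} (2) shows that $N$ is $E_8$ or $D_{12}^+$.

Suppose that $L\ne\sqrt2N$.
As $L\subset N/\sqrt2$, there is $x\in N\setminus2N$ with $x/\sqrt2\in L$, and then $(x,x)\in4\Z$.
The class $x+2N$ contains a vector of norm at most $6$.
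For $E_8$ this is well known.
For $D_{12}^+$ we have $x\in D_{12}$, and reduction modulo $2D_{12}$ and $(1^{12})$ brings $x$, up to the order of the coordinates, to $(2,0^{11})$ or to $((\pm1)^w,0^{12-w})$ with $w\le6$.
The norm modulo $4$ is constant on the class, so this vector has norm $4$.
It gives a root of $L$, a contradiction.

Let $p=3$.
View $L$ as a Hermitian lattice over $\Z[\xi]$, where $\xi$ acts as $g$ and $x$ has Hermitian norm $(x,x)/2$.
Its Hermitian dual is $L^\#=(1-g)L^*\subset L$.
As before, a maximal integral Hermitian lattice $N$ containing $L^\#$ is unimodular and lies in $L$.
By Lemma \ref{Llat} (3), $N\cong K_{12}$, so $\det N=3^6$.
If $L\ne N$, then $\det L\le3^4$ and $\gamma_{12}\ge4\cdot3^{-1/3}>2.77$, which is impossible.
\end{proof}

\subsection{Subspaces of pure spinors}\label{Sspin}
Let $\Omega=\Omega_{10}^+(2)$, and let $F=\F_2^5$ have basis $f_1,\dots,f_5$.
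We recall from \cite{Ch} the half-spin module $S=\bigwedge^0F\oplus\bigwedge^2F\oplus\bigwedge^4F$.
The {\it pure spinors} are the elements $\exp(\eta)\wedge u_1\wedge\dots\wedge u_k$, where $\eta\in\bigwedge^2F$, $k$ is even and the $u_i\in F$ are independent.
Here $\exp$ is formed with divided powers, so $\exp(\eta)=1+\eta$ if $\eta$ is decomposable.
The pure spinors form one orbit, of length $2295$, and the stabilizer of $1$ contains ${\rm GL}(F)$.

For each of the $527$ non-zero singular vectors $v$ of the natural module, the stabilizer $\Omega_v=2^8{:}\Omega_8^+(2)$ has a unique irreducible submodule $S_v$ in $S$ (\cite{Sm}).
It has dimension $8$, and the even exterior algebra of any hyperplane of $F$ is one of the $S_v$.

We call a subspace of $S$ {\it pure} if all its non-zero vectors are pure spinors.
The next lemma belongs to the classical geometry of the spinor variety; we include a proof over $\F_2$.

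\begin{lem}\label{Lspin} Every non-zero pure subspace is conjugate under $\Omega$ to one of
$$B_d=\langle1,f_1\wedge f_2,\dots,f_1\wedge f_d\rangle\quad(1\le d\le5),\qquad B_4'=\langle1,f_1\wedge f_2,f_1\wedge f_3,f_2\wedge f_3\rangle.$$
Each of these except $B_5$ lies in some $S_v$, and $B_4'$ is a maximal pure subspace.
The stabilizers of $B_1$, $B_2$, $B_3$, $B_4$, $B_4'$, $B_5$ have the shapes
\begin{gather*}
2^{10}.\SL_5(2),\quad[2^{15}].(\SL_3(2)\times\Sym_3\times\Sym_3),\quad[2^{16}].(\SL_3(2)\times\Sym_3),\\
[2^{14}].\SL_4(2),\quad[2^{13}].(\SL_4(2)\times\Sym_3),\quad2^{10}.\SL_5(2).
\end{gather*}
\end{lem}
\begin{proof}
Let $B\neq0$ be pure.
We may assume that $1\in B$.
Let $s=s_2+s_4\in B$ have no component of degree $0$.
Since $s$ is zero or pure, $s_2$ is zero or decomposable.
Since $1+s$ is pure, it equals $\exp(s_2)=1+s_2$, so $s_4=0$.
Thus $B$ is the sum of $\langle1\rangle$ and a space of decomposable bivectors.
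The corresponding planes of $F$ meet pairwise, so they share a line or lie in a common $3$-space.
This gives the list and the maximality of $B_4'$.
Apart from $B_5$, the listed spaces do not involve $f_5$.

Each listed space is spanned by weight vectors and is stable under a Borel subgroup fixing $1$.
Its stabilizer is therefore the parabolic subgroup given by the simple reflections which preserve its set of weights.
Number the diagram $D_5$ so that $1,2,3$ is a chain, $4$ and $5$ are joined to $3$, and the node $5$ gives the highest weight of $S$.
The omitted nodes are then $\{5\}$, $\{3\}$, $\{2,4\}$, $\{1,4\}$, $\{2\}$, $\{4\}$ respectively.
\end{proof}

\section{Pointed VOAs of central charge at most $12$}
In this section, we determine the positive pointed VOAs with $V_1=0$ and $c\le12$.
No embedding into $V^\natural$ is assumed.

\begin{lem}\label{Lglue} Let $V\ne\C\1$ be a positive pointed VOA of central charge $c\le12$, and let $H$ be a maximal isotropic subgroup of $R(V)$.
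Then there are an even lattice $K$ and an even unimodular lattice $N$ of rank $16$ such that $V[H]\otimes V_K$ is a full subVOA of $V_N$.
Moreover $c>0$ and $V[H]_1\ne0$.
\end{lem}
\begin{proof}
The form $q$ on $A=H^\perp/H$ vanishes only at $0$.
An anisotropic quadratic space over $\F_p$ has dimension at most $2$.
We apply this to the $p$-torsion of $A$ for odd $p$, and to the subgroup of index at most $2$ in the $2$-torsion on which $2q=0$.
It follows that $A$ is generated by three elements.
As $16-c\ge4$, Lemma \ref{Llat} (4) gives an even lattice $K$ of rank $16-c$ with discriminant form $(A,-q)$.
Extending $V[H]\otimes V_K$ by the diagonal, we obtain a holomorphic VOA of central charge $16$.
It is a lattice VOA $V_N$ by Lemma \ref{Lone} (3).

The centralizer of the toral subalgebra $\h=\C\otimes K$ in $(V_N)_1$ is $\h\oplus V[H]_1$.
It contains a Cartan subalgebra, which has dimension $16$.
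If $c\le0$ or $V[H]_1=0$, then $\h$ is itself a Cartan subalgebra.
In that case $V_K$ and $V_N$ have the same Virasoro element, which forces $V=\C\1$.
\end{proof}

\begin{thm}\label{T12} Let $V\ne\C\1$ be a positive pointed VOA with $V_1=0$ and central charge $c\le12$.
Then $V$ is isomorphic to $\VE$, $\VD$ or $\VK$.
\end{thm}
\begin{proof}
We use induction on the positive integer $c$.
Choose an isotropic subgroup $H$ maximal subject to $V[H]_1=0$, and set $U=V[H]$.
It suffices to show that $U$ is one of the three VOAs, for then $V=U$ by the remark after Lemma \ref{Lthree}.

By Lemma \ref{Lglue}, $R(U)$ has isotropic elements $a$ of prime order, and $U[\langle a\rangle]_1\ne0$ for each of them.
Choose $a$ so that $r=\dim U[\langle a\rangle]_1$ is as large as possible.
Let $p$ be its order, let $Y=U[\langle a\rangle]$, and let $g$ generate $\langle a\rangle^*$.
By Lemma \ref{Lone}, $\h=Y_1$ is abelian and its double commutant is $V_L$, where $L$ has rank $r$ and no roots.
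The automorphism $g$ induces a fixed-point free isometry of $L$ of order $p$.

Let $X$ be the commutant of $V_L$ in $Y$.
It is pointed by Lemma \ref{Lcom}.
By Lemma \ref{Lglue} applied to $Y$, some $V_L\otimes X\otimes V_K$ is a full subVOA of some $V_N$, so $X$ is positive by Lemma \ref{Lpos}.
Also $X_1=0$, and $X$ has central charge $c-r<c$.
Since $c-r\le11$, the induction hypothesis gives $X=\C\1$ or $X\cong\VE$.

Write $Y=(V_L\otimes X)[\Gamma]$.
The subgroup $\Gamma$ of $L^*/L\times R(X)$ meets both factors trivially, so $\Gamma^\perp$ projects onto $L^*/L$.
Let $P/L$ be the projection of $\Gamma$.
The $\h$-weights of an irreducible $Y$-module form a coset of $P$ in $L^*$, and every coset occurs.
Since $g$ acts trivially on $R(Y)$, we obtain
\begin{equation}\label{Eglue}
(1-g)L^*\subset P,\qquad\text{and hence}\qquad\det L\cdot\det P\le p^{2r/(p-1)}.
\end{equation}
If $X=\C\1$, then $Y=V_L$, $P=L$ and $U=V_L^g$, and Proposition \ref{Plat} completes the proof.

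It remains to exclude $X\cong\VE$.
In this case $r\le4$.
Let $0\ne\lambda\in P$ and $(\lambda+L,x)\in\Gamma$, and let $\rho\le1$ be the lowest weight of $x$.
Then $Y$ has a vector of weight $(\lambda,\lambda)/2+\rho$ and $\h$-weight $\lambda$.
As $Y_1=\h$, this weight is at least $2$.
So $P$ has minimum norm at least $2$, while $L$ has minimum norm at least $4$.
By (\ref{Eglue}) and Lemma \ref{Llat} (1),
$$8\le\gamma_r^2(\det L\cdot\det P)^{1/r}\le\gamma_r^2\,p^{2/(p-1)}\le2\cdot4.$$
Equality holds throughout.
Hence $p=2$, $r=4$ and $P\cong D_4$.

Take a root $\lambda$ of $P$, and let $(\lambda+L,x)\in\Gamma$.
Then $x$ has lowest weight $1$ and order $2$.
Since $P$ is integral, $(\lambda+L,0)$ lies in $\Gamma^\perp$, and it is congruent to $(0,x)$ modulo $\Gamma$.
Let $M$ be the corresponding irreducible $Y$-module.
Its class is isotropic of order $2$.
The space $M_1$ contains $e^{\pm\lambda}$ and the lowest weight space of $x$, so $\dim M_1\ge10$.

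As a $U$-module, $M$ is the sum of two irreducible modules, with isotropic classes $a'$ and $a'+a$, where $2a'\in\{0,a\}$.
If $2a'=a$, then $Y\oplus M=U[\langle a'\rangle]$ has an abelian weight one space by Lemma \ref{Lone} (1).
This is false, because $\h$ acts non-trivially on $e^\lambda$.
So $a'$ and $a'+a$ have order $2$.
One of them has a weight one space of dimension at least $5>r$, contrary to the choice of $a$.
\end{proof}

\section{Application to the moonshine VOA}
In this section, we prove the results stated in the introduction.

\subsection{Central charges $8$ and $12$}

\begin{lem}\label{Lpair} Let $U$ be a pointed subVOA of $V^\natural$ which is neither trivial nor full.
Then $U$ and $U^c$ are positive and pointed, and the central charge $c$ of $U$ is $8$, $12$ or $16$.
If $c\le12$, then $U^{cc}=U$ and $V^\natural=(U\otimes U^c)[\Gamma]$, where $\Gamma$ is the graph of an isomorphism $R(U)\to R(U^c)$.
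\end{lem}
\begin{proof}
Since $V^\natural_1=0$, Lemmas \ref{Lcom} and \ref{Lpos} apply, and $U$, $U^c$, $U^{cc}$ are positive and pointed.
Both $U$ and $U^c$ are non-trivial, so the smaller of their central charges is $8$ or $12$ by Theorem \ref{T12}.
If $c\le12$, then $U^{cc}$ is one of the three VOAs of that theorem, and hence equals its full subVOA $U$.
Then $\Gamma$ meets both factors trivially.
As $V^\natural$ is holomorphic, $\Gamma=\Gamma^\perp$, so $\Gamma$ projects onto both factors.
\end{proof}

For $c\le12$ we identify $R(U)$ with the subgroup $\Gamma^*$ of $\M$ by means of the bilinear form.
By Proposition \ref{Pext},
\begin{equation}\label{Estab}
\Stab(U)/R(U)\cong\{(\varphi,\varphi')\in\Aut(U)\times\Aut(U^c)\mid(\varphi,\varphi')\text{ preserves }\Gamma\}.
\end{equation}
Suppose that $U=V_L^+$ for a sublattice $L$ of $\Lambda$.
The $U$-submodules of $V_\Lambda^+$ are of untwisted type, and those of the $(-1)$-eigenspace of $z$ are of twisted type.
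Hence $[V_L^-]$ is identified with $z$.

\begin{pro}\label{Pconj} Let $V$ be one of the three VOAs in Theorem \ref{T12}.
Consider the pairs $(U,H)$, where $U\cong V$ is a subVOA of $V^\natural$ and $H\subset R(U)$ is an isotropic subgroup of prime order such that $U[H]$ is a lattice VOA.
Then $\M$ is transitive on these pairs.
In particular, it is transitive on the subVOAs isomorphic to $V$.
\end{pro}
\begin{proof}
Let $p=|H|$, which is the only prime dividing $|R(V)|$.
Regard $H$ as a subgroup of $R(U)\times R(U^c)$, and set
$$\Gamma_0=\Gamma\cap H^\perp,\qquad Z=(U\otimes U^c)[\Gamma_0],\qquad Y=(U\otimes U^c)[\Gamma_0+H].$$
Then $\Gamma_0$ has index $p$ in $\Gamma$, and $R(Z)=(\Gamma+H)/\Gamma_0$ is a hyperbolic plane over $\F_p$.
Its two isotropic lines give the extensions $V^\natural$ and $Y$.

The holomorphic VOA $Y$ contains $U[H]$, so $Y_1\ne0$.
It has an automorphism $h$ of order $p$ with $Y^h=Z$, and $Z_1=0$.
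By Lemma \ref{Lone} we may identify $Y$ with $V_\Lambda$, and $h$ with a lift of a fixed-point free isometry, also denoted by $h$.
The commutant of $U^c$ in $Y$ is $U[H]$, because $(\Gamma_0+H)\cap R(U)=H$.
The Virasoro element of the lattice VOA $U[H]$ is that of the Heisenberg VOA generated by its weight one space.
Hence $U[H]=V_L$, where $L=\Lambda\cap U[H]_1$ is a primitive $h$-stable sublattice, and $U=V_L^h$.

We claim that $(h,L)$ is determined by $V$ up to $Co_0$.
Let $t$ act as $h$ on $L$ and trivially on $L^\perp$.
By (\ref{Epointed}) we have $(t-1)\Lambda\subset(h-1)L^*\subset L$, so $t\in Co_0$.
The element $t$ determines $L$.
If $p=2$, then $h=-1$ and the class of $t$ is determined by the rank of $L$, by Lemma \ref{LCo} (1).
If $p=3$, then $h$ is unique up to conjugacy, and $t$ lies in its centralizer $6.Suz$.
On the complex Leech lattice $t$ has trace $6+6\xi$, of absolute value $6$.
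By Lemma \ref{LCo} (3) this determines the class of $t$ modulo the centre.
The centre acts by scalars, so the trace determines the class of $t$ itself.
This proves the claim.

Let $(U',H')$ be a second pair, with associated $Z'$, $Y'$, $h'$, $L'$.
Lift an isometry which takes $(h,L)$ to $(h',L')$ and adjust it by an element of the torus.
This gives an isomorphism $Y\to Y'$ which intertwines $h$ with $h'$ and maps $V_L$ onto $V_{L'}$.
Its restriction $Z\to Z'$ takes $(U,H)$ to $(U',H')$.
It maps the isotropic line of $Y$ to that of $Y'$, and so it also matches the other two lines.
By Proposition \ref{Pext} (3) it extends to an automorphism of $V^\natural$.
\end{proof}

\begin{pro}\label{Pst12} The stabilizers of $\VK$ and $\VD$ have the shapes $3^8.\Omega_8^-(3)$ and $2^{2+11+22}.(M_{12}\times\Sym_3)$ respectively.
\end{pro}
\begin{proof}
Let $U$ be a factor of the subVOA in Lemma \ref{Lthree} (4), so that $U^c$ is the other factor.
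By (\ref{Estab}), $\Stab(U)/3^8$ is the intersection of two subgroups of index $2$ in $O_8^-(3)$.
So it contains $\Omega_8^-(3)$.
By Proposition \ref{Pconj}, some element of $\M$ maps $U$ to $U^c$, and hence exchanges them.
Thus $\Stab(U)$ is a proper subgroup of $\Stab(U\otimes U^c)=3^8.\Omega_8^-(3).2$, which gives the first shape.

Now let $U=V_L^+$, where $L$ is the $(-1)$-eigenlattice of the sign change on a dodecad.
The three modules of Lemma \ref{Lframe} are the non-zero elements of a four-group $A\subset R(U)$ (\cite{ADL}), and $\Stab(U)$ normalizes $A$.
Each of them extends $U$ to a lattice VOA by Lemma \ref{Lone}.
So $\Stab(U)$ permutes them transitively, by Proposition \ref{Pconj}.
As a subgroup of $\M$, the group $A$ is generated by $z$ and an element of $Q$ above $2\lambda$, which is a vector of norm $8$ in the coordinate frame of $\Lambda$.
The normalizer of this four-group is $2^{2+11+22}.(M_{24}\times\Sym_3)$, and it meets $C$ in $Q.(2^{11}{:}M_{24})=2^{2+11+22}.(M_{24}\times2)$ (\cite{ATLAS,Sh07}).
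By Lemma \ref{LCo} (1),
$$\Stab(U)\cap C=Q.(2^{11}{:}M_{12})=2^{2+11+22}.(M_{12}\times2).$$
The image of $\Stab(U)$ in $M_{24}\times\Sym_3$ therefore contains $M_{12}\times2$ with index $3$, and it projects onto $\Sym_3$.
It contains a transposition in $1\times\Sym_3$ together with its conjugates, so it is $M_{12}\times\Sym_3$.
\end{proof}

\subsection{Central charge $16$}\label{S16}
Let $L\cong\Lambda_{16}$ be as in Lemma \ref{LCo} (2).
Consider the subVOAs $T=V_{L^\perp}^+\cong\VE$ and $W=V_L^+$ of $V^\natural$.
Since $|R(T^c)|=2^{10}=|R(W)|$, we have $T^c=W$.
We identify $R(T)$ with $R=R(W)$ by $\Gamma$.
As $\Aut(T)=O(R(T))$, (\ref{Estab}) gives $\Stab(T)/R\cong\Aut(W)$.
Thus
\begin{equation}\label{E8stab}
\Stab(T)=\Stab(W)=2^{10+16}.\Omega,\qquad\Omega=\Omega_{10}^+(2),
\end{equation}
as found in \cite{Sh07}.

Let $E=2^{16}$ be the kernel of the action of $\Aut(W)$ on $R$.
For $B\subset E$, let $\tilde B$ be its preimage in $\Stab(T)$.
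Then $\tilde E$ is the pointwise stabilizer of $T$, and $R$ is central in $\tilde E$.
Squaring in $\tilde E$ induces an $\Omega$-equivariant map $\kappa:E\to R$.
Let $v=[V_L^-]\in R$, which is identified with $z$.

Since $\tilde E\subset C$, every $t\in\tilde E$ induces an isometry $\sigma_t$ of $\Lambda$ up to sign.
We choose the sign so that $\sigma_t=1$ on $L^\perp$.
This defines a homomorphism $\sigma:\tilde E\to2^{1+8}$.
Its kernel $\tilde E\cap Q$ consists of the $\hat x$ with $(x,L^\perp)\subset2\Z$, that is, with $x\in L+2\Lambda$.
The kernel has order $2^{17}$, so $\sigma$ is onto.
The image of the kernel in $E$ is an $\Omega_v$-submodule
$$E_v\cong L/2L^*.$$
The group $\tilde E_v$ has order $2^{18}$.
Its image under $\sigma$ is thus a normal subgroup of order $2$, so
\begin{equation}\label{EEv}
\tilde E_v=\{t\in\tilde E\mid\sigma_t=\pm1\text{ on }L\},\qquad E/E_v\cong2^{1+8}/\{\pm1\}.
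\end{equation}
By conjugation we define $E_u$ for every non-zero singular $u\in R$.

\begin{lem}\label{LE} The $\Omega$-module $E$ is a half-spin module, with $E_u=S_u$.
A non-zero vector of $E$ is a pure spinor unless it is a non-singular vector of some $E_u$.
In the latter case $u$ is its image under $\kappa$.
\end{lem}
\begin{proof}
By (\ref{EEv}) and Lemma \ref{LCo} (2), $E$ has two non-trivial composition factors of dimension $8$ for $\Omega_v$, while $R$ has only one.
The irreducible $\F_2\Omega$-modules of dimension at most $16$ are the trivial module, $R$ and the two half-spin modules (\cite{Lu}).
So $E$ is a half-spin module, and $E_v=S_v$ by the uniqueness of $S_v$.

By (\ref{EQ}), $\kappa$ maps the $120$ non-singular vectors of $E_v$ to $v$, and the singular ones to $0$.
Hence the non-singular vectors of all the $E_u$ form one orbit, of length $527\cdot120=63240$.
There remain $2295$ non-zero vectors, and these must be the pure spinors.
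\end{proof}

Call a subspace $B$ of $E_v=L/2L^*$ {\it self-orthogonal} if $(B,B)\subset2\Z$, and set
$$L(B)=\{y\in L\mid(y,B)\subset2\Z\}.$$
Then $W^B=V_{L(B)}^+$, and $2L(B)^*$ is the preimage of $B$ in $L$.
By (\ref{Epointed}), $W^B$ is pointed if and only if $B$ is self-orthogonal.

We write $J_d=L(B)$ when $B$ is totally singular of dimension $d\le3$.
We write $J_d'=L(B)$ when $B$ is self-orthogonal of dimension $d\le4$ and not totally singular.
In each case $B$ is unique up to $\Omega_8^+(2)$.
This follows from Witt's theorem, because $B$ is fixed by the reflection in any non-singular vector of $B^\perp$.

\begin{lem}\label{Lab} Let $B$ be a subspace of $E$ such that $\tilde B$ is abelian.
Then either $B$ is pure, or $B$ is conjugate to a self-orthogonal subspace of $E_v$ which is not totally singular.
\end{lem}
\begin{proof}
Suppose that $B$ is not pure.
By Lemma \ref{LE} we may assume that $\hat x\in\tilde B$ for some $x\in L$ with $(x,x)\equiv2\pmod4$.
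Let $t\in\tilde B$.
Since $t$ commutes with $\hat x$, we have $\sigma_tx\equiv x\pmod{2\Lambda}$.
Hence both vectors $x_\pm=(x\pm\sigma_tx)/2$ lie in $L$.

On $L$ we have $\sigma_t^2=\pm1$.
If $\sigma_t^2=-1$, then $x_+$ has the odd norm $(x,x)/2$, which is impossible.
Suppose that $\sigma_t^2=1$ and $\sigma_t\ne\pm1$ on $L$.
The two eigenlattices of $\sigma_t$ in $L$ are then $(-1)$-eigenlattices of involutions in $2^{1+8}\subset Co_0$, and their ranks add up to $16$.
By Lemma \ref{LCo} (1) both are isomorphic to $\sqrt2E_8$.
Then $x=x_++x_-$ has norm divisible by $4$, again a contradiction.

So $\sigma_t=\pm1$ on $L$, and $B\subset E_v$ by (\ref{EEv}).
It is self-orthogonal by (\ref{EQ}).
\end{proof}

\begin{pro}\label{P16} The pointed subVOAs of $V^\natural$ of central charge $16$ form eleven pairwise non-isomorphic classes under $\M$.
These classes and their stabilizers are as in Table \ref{Tab}.
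\end{pro}
\begin{proof}
Let $U$ be such a subVOA.
Then $U^c\cong\VE$, and by Proposition \ref{Pconj} we may assume that $U^c=T$.
So $U$ is a full subVOA of $W$.
By Proposition \ref{Pext} (2), $U=W^B$, where $B\subset E$ is the group of all automorphisms of $W$ fixing $U$ pointwise.
The group $\tilde B$ fixes the full pointed subVOA $T\otimes U$ of $V^\natural$ pointwise, so it is abelian by the same proposition.
An element of $\M$ which maps $W^B$ to $W^{B'}$ preserves their commutant $T$.
Hence the classes correspond to the $\Omega$-orbits of the subspaces $B$ that occur, and
$$\Stab(W^B)=2^{10+16}.\Omega_B,$$
where $\Omega_B$ is the stabilizer of $B$ in $\Omega$.

By Lemmas \ref{Lspin} and \ref{Lab} there are at most eleven orbits: that of $B=0$, six non-zero pure ones, and four others.
We now exhibit eleven non-isomorphic subVOAs.
The subspaces $0$, $B_1$, $B_2$, $B_3$ are conjugate to totally singular subspaces of $E_v$, and they give $V_L^+$ and the $V_{J_d}^+$.
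The four orbits which are not pure give the $V_{J_d'}^+$.
Construction B applied to subcodes of the Reed--Muller code $RM(1,4)$ shows that $L$ has sublattices $K$ isomorphic to $\sqrt2(E_8\oplus E_8)$ and to $\sqrt2D_{16}^+$.
Each satisfies $K=2K^*\supset2L^*$, and so equals $L(B)$ for the totally singular $4$-space $B=K/2L^*$.
Finally, $V^\natural$ contains $\VE\otimes\VE$ (\cite{Sh11}).

We have $|R(W^B)|=2^{10}|B|^2$.
So the isomorphism type determines $\dim B$, and $\dim B=5$ for the last VOA.
For self-orthogonal $B\subset E_v$, the lattice $L(B)^*$ has a vector of non-integral norm exactly when $B$ is not totally singular.
This is therefore the condition for $W^B$ to have a module with lowest weight outside $\frac12\Z$.
The VOAs $V_{\sqrt2(E_8\oplus E_8)}^+$ and $V_{\sqrt2D_{16}^+}^+$ are not isomorphic, since by \cite{Sh12} the only non-isomorphic even lattices with isomorphic $V^+$ are $E_8\oplus E_8$ and $D_{16}^+$.
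Thus the eleven VOAs are pairwise non-isomorphic, and all eleven orbits occur.

The VOA $V_{\sqrt2(E_8\oplus E_8)}^+$ contains $\VE\otimes\VE$, so it corresponds to $B_4$ rather than to $B_4'$.
The groups $\Omega_B$ for pure $B$ are now given by Lemma \ref{Lspin}.
If $B\subset E_v$ is not pure, then $\kappa(B)=\{0,v\}$, so $\Omega_B\subset\Omega_v$.
Such a $B$ of dimension $d$ amounts to a totally singular $(d-1)$-space $B_0\subset E_v$ together with a non-singular vector of $B_0^\perp/B_0$.
Therefore $\Omega_B=[2^n].(\SL_{d-1}(2)\times\Sp_{8-2d}(2))$, where $n=8+(d-1)(10-2d)+\binom{d-1}2$.
This gives the last four rows of the table.
\end{proof}

Lemma \ref{Lpair}, Theorem \ref{T12}, Propositions \ref{Pconj}, \ref{Pst12} and \ref{P16}, and (\ref{E8stab}) together prove the main theorem.

\begin{thm}\label{Tmain} The pointed subVOAs of $V^\natural$ which are neither trivial nor full form exactly fourteen classes under the Monster.
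Two of them are conjugate if and only if they are isomorphic.
The classes and their stabilizers are listed in Table \ref{Tab}.
\end{thm}

\subsection{Full subVOAs and sharpness of the hypotheses}

\begin{cor}\label{Cthree} Let $U^1,U^2,U^3$ be mutually commuting non-trivial pointed subVOAs of $V^\natural$.
Then each is isomorphic to $\VE$, and $U^1\otimes U^2\otimes U^3$ is a full subVOA.
All subVOAs obtained in this way are conjugate under $\M$.
\end{cor}
\begin{proof}
The product of any two of them is pointed and not full, so its central charge is at most $16$.
Hence each has central charge $8$.
The product of all three has central charge $24$, so it is full, and $U^3=(U^1\otimes U^2)^c$.
Now apply Theorem \ref{Tmain} to $U^1\otimes U^2$.
\end{proof}

Call a full subVOA {\it decomposable} if it is a tensor product of two or more non-trivial pointed subVOAs.

\begin{cor}\label{Cfull} The decomposable full subVOAs of $V^\natural$ form exactly thirteen classes under $\M$, and isomorphic ones are conjugate.
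They are represented by $U\otimes U^c$, with $U$ of central charge $12$ or $16$ in Table \ref{Tab}.
The index of $\Stab(U)$ in $\Stab(U\otimes U^c)$ is $2$ for central charge $12$, is $3$ for $U\cong\VE\otimes\VE$, and is $1$ otherwise.
\end{cor}
\begin{proof}
Write a decomposable $Z$ as $U\otimes U'$, where $U'$ is non-trivial of central charge at most $12$.
Then $U'=U^{c}$, since $U^c$ has no proper full pointed subVOA.
An isomorphism of $Z$ onto another full subVOA $Z'$ maps $U$ to a subVOA $X$ with $Z'=X\otimes X^c$.
By Theorem \ref{Tmain}, $X$ is conjugate to $U$, and so $Z'$ is conjugate to $Z$.

Suppose that $Z=U\otimes U^c=X\otimes X^c$.
Since $Z_1=0$, we have $Z_2=U_2\oplus(U^c)_2$.
So the grading operator of $X^c$ has the form $\alpha\otimes1+1\otimes\beta$ on $U\otimes U^c$, where $\alpha$ and $\beta$ are semisimple with non-negative eigenvalues.
Its kernel is $X$, and hence $X=(X\cap U)\otimes(X\cap U^c)$.
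The same holds for $X^c$.
Thus $Z$ is the tensor product of the four intersections, which are therefore pointed.
By Corollary \ref{Cthree}, either $\{X,X^c\}=\{U,U^c\}$, or $Z\cong(\VE)^{\otimes3}$ and both decompositions arise by grouping its three factors.
So the thirteen choices of $U$ give distinct classes.

For central charge $12$ we have $U^c\cong U$, because $|R(U^c)|=|R(U)|$.
Hence $U$ and $U^c$ are exchanged by an element of $\M$.
In $(\VE)^{\otimes3}$, an element which takes one product of two factors to another preserves the whole tensor product.
So the stabilizer permutes the three factors transitively.
This gives the indices.
\end{proof}

\begin{rem} For $(\VE)^{\otimes3}$ we obtain a stabilizer of order $3\cdot2^{36}\cdot|\SL_5(2)|$, in agreement with the shape found in \cite{Sh11}.
\end{rem}

We end by showing that both restrictions in Theorem \ref{Tmain} are needed.

\begin{pro}\label{Psharp}
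\begin{enumerate}[{\rm (1)}]
\item $V^\natural$ has two isomorphic full pointed subVOAs which are not conjugate.
\item $V^\natural$ has two isomorphic strongly regular subVOAs of central charge $1$ which are not conjugate.
\end{enumerate}
\end{pro}
\begin{proof}
Let $K,K'$ be sublattices of $\Lambda$, and let $m\in\M$ map $V_K^+$ onto $V_{K'}^+$.
Suppose that $m$ preserves the types, twisted or untwisted, of the irreducible modules.
Then $m$ preserves the two eigenspaces of $z$, so $m\in C$.
Hence $K$ and $K'$ are conjugate under $Co_0$.

(1) The space $\Lambda/2\Lambda$ has $\prod_{i=0}^{11}(2^i+1)>2^{67}$ maximal totally singular subspaces, and $|Co_1|<2^{62}$.
So their preimages $K\subset\Lambda$ form more than $32$ orbits under $Co_0$.
Each $K$ is isomorphic to $\sqrt2N$ for one of the $24$ Niemeier lattices $N$, and $V_K^+$ is pointed by (\ref{Epointed}).
If $m$ takes $[V_K^-]$ to $[V_{K'}^-]$, then it preserves types.
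By Lemma \ref{Lframe}, the conjugacy class of $V_K^+$ therefore accounts for only one of these orbits if $N\not\cong D_{24}^+$, and for at most three if $N\cong D_{24}^+$.
If isomorphic subVOAs were always conjugate, there would be at most $23+3=26$ orbits, a contradiction.

(2) The group $Co_0$ has two orbits on the vectors of norm $12$ (\cite[Chapter 10]{CS}).
Let $K$ and $K'$ be spanned by representatives of these orbits.
Then $V_K^+\cong V_{K'}^+$ is strongly regular (\cite{CM}).
Its modules of untwisted type have lowest weight in $\frac1{24}\Z$, and the others have lowest weight $1/16$ or $9/16$.
So every isomorphism preserves types, and $V_K^+$ and $V_{K'}^+$ are not conjugate.
\end{proof}

\end{document}
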